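\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\Psub}{P_{\mathrm{sub}}(G)}
\newcommand{\Pstar}{P^\star_{\mathrm{sub}}(G)}
\newcommand{\Pfor}{P_{\mathrm{sp.forests}}(G)}
\newcommand{\Pcount}{P(\mathcal{M}_{m,\ell}(G))}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Level Sets and the Non-Empty Subgraph Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The non-empty subgraph polytope of a graph is the convex hull of the characteristic vectors of its subgraphs with at least one node.
Conforti, Kaibel, Walter and Weltge described it by the trivial inequalities and one further inequality for each spanning forest.
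We give a short, direct proof of their theorem.
A feasible point is a combination of its level subgraphs, with total weight at most one.
It is also a combination of their connected components, with total weight at least one.
A suitable average of the two is a convex combination.
\end{abstract}


\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $V\neq\emptyset$.
A \emph{subgraph} of $G$ is a pair $H=(S,K)$ with $S\subseteq V$ and $K\subseteq E$ such that $S$ contains both ends of every edge in $K$.
It is \emph{non-empty} if $S\ne\emptyset$.
We write $\chi(H):=(\chi(K),\chi(S))\in\R^E\times\R^V$ for its characteristic vector and $\nu(H)$ for its number of connected components.
The \emph{subgraph polytope} and the \emph{non-empty subgraph polytope} are
\begin{align*}
    \Psub  &:= \conv\{\chi(H) \mid H \text{ subgraph of } G\},\\
    \Pstar &:= \conv\{\chi(H) \mid H \text{ non-empty subgraph of } G\}.
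\end{align*}
Every point $(y,z)$ of either polytope satisfies the $2|V|+3|E|$ inequalities
\begin{align}
    0\le z_v\le 1 \quad & \text{for all } v\in V, \label{eq:nodes}\\
    0\le y_e\le z_v \quad & \text{for all } e\in E \text{ and } v\in e. \label{eq:edges}
\end{align}
A \emph{spanning forest} of a graph is an inclusionwise maximal set of edges that contains no cycle.
The convex hull of the characteristic vectors of the spanning forests of $G$ is denoted by $\Pfor$.
As usual, $y(F)$ stands for $\sum_{e\in F}y_e$, and likewise for other vectors.

An \emph{extended formulation} of a polyhedron $P$ is a system of linear inequalities and equations, possibly with additional variables, whose solution set projects onto $P$.
Its \emph{size} is the number of inequalities, and the minimum size is the \emph{extension complexity} $\xc(P)$.

Conforti, Kaibel, Walter and Weltge~\cite{CKWW} proved that $\Pstar$ is cut out of $\Psub$ by the inequalities
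\begin{equation}
    \label{eq:forest}
    y(F)\le z(V)-1 \quad \text{for all spanning forests } F \text{ of } G.
\end{equation}
They concluded that $\Pstar$ and $\Pfor$ have the same extension complexity up to an additive term $\OO(|V|+|E|)$.
Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP} later used this to construct small extended formulations for spanning tree polytopes of graphs of bounded genus.

The purpose of this note is a simpler proof of the description of $\Pstar$.
It is given in Section~\ref{sec:description} and relies on no other result.
The remaining sections recall how the description is applied: Section~\ref{sec:martin} contains the necessary duality argument, and Section~\ref{sec:count} treats count matroids.
We claim no novelty for those two sections.

The proof in~\cite{CKWW}, which is the only earlier one we know of, shows that the proposed system has integral vertices.
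It settles the faces $z_v=1$ by total unimodularity.
For a vertex outside these faces, it passes to the support, selects a system of tight constraints, and constructs a second solution of that system from a component formed by the heaviest edges, using Kruskal's algorithm for the verification.
We keep the greedy forest and dispense with all the other steps.
In particular, no vertices, faces or tight constraints are examined, and there is no case distinction.
The convex combination is written down explicitly.

Both of our ingredients are classical.
Writing a point as an average of its level sets underlies the Lov\'asz extension~\cite{Lovasz} and Stanley's triangulation of order polytopes~\cite{Stanley}.
The components of the level sets carry the optimal dual solution in the standard analysis of Kruskal's algorithm~\cite{Kruskal}, which goes back to Edmonds~\cite{Edmonds71}.
Counting them gives a well-known formula for the weight of an optimal spanning tree, used for instance in~\cite{CRT}.
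What we add is the observation that the total weights of these two decompositions lie on opposite sides of one, and that this already proves the theorem.


\section{Recalling Martin's duality argument}
\label{sec:martin}

The following tool is due to Martin~\cite{Martin}; we state it as in~\cite{CKWW}.
It is needed only for the statements about extension complexity.

\begin{prop}
    \label{prop:martin}
    If $Q$ is a non-empty polyhedron and $\gamma\in\R$, then
    $P=\{p \mid \langle p,q\rangle\le\gamma \text{ for all } q\in Q\}$
    satisfies $\xc(P)\le\xc(Q)+1$.
\end{prop}
\begin{proof}
    Let $Aq+Bu\le b$, $Cq+Du=d$ be an extended formulation of $Q$ of minimum size.
    By linear programming duality, $p\in P$ if and only if there are $\lambda\ge 0$ and $\mu$ with
    \[
        A^\top\lambda+C^\top\mu=p,\qquad B^\top\lambda+D^\top\mu=0,\qquad
        \langle b,\lambda\rangle+\langle d,\mu\rangle\le\gamma .
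    \]
    This system has $\xc(Q)+1$ inequalities.
\end{proof}

Fixing coordinates of $p$ only adds equations, so it does not increase the size.
Edmonds' description~\cite{Edmonds71} of the spanning forest polytope can be written as
\begin{equation}
    \label{eq:edmonds}
    \begin{split}
    \Pfor=\{x\in\R^E_+ \mid{}& x(E)=|V|-\nu(G),\\
    &\langle (x,-\one),q\rangle\le -1 \text{ for all } q\in\Pstar\}.
    \end{split}
\end{equation}
(A short derivation is included at the end of the next section.)
Hence Proposition~\ref{prop:martin} gives
\begin{equation}
    \label{eq:firstbound}
    \xc(\Pfor)\le\xc(\Pstar)+|E|+1 .
\end{equation}


\section{Describing the non-empty subgraph polytope}
\label{sec:description}

\begin{thm}[\cite{CKWW}]
    \label{thm:main}
    For every graph $G$,
    \begin{align*}
        \Pstar&=\{(y,z)\in\Psub \mid (y,z) \text{ satisfies } \eqref{eq:forest}\}\\
        &=\{(y,z)\in\R^E\times\R^V \mid (y,z) \text{ satisfies } \eqref{eq:nodes},\eqref{eq:edges},\eqref{eq:forest}\}.
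    \end{align*}
\end{thm}
\begin{proof}
    A forest has at most $|S|-1$ edges within a non-empty node set $S$, so each of the three sets is contained in the next.

    Let $(y,z)$ satisfy \eqref{eq:nodes}, \eqref{eq:edges} and \eqref{eq:forest}.
    For $t\in[0,1]$ put
    \[
        V_t:=\{v\in V\mid z_v>t\},\qquad E_t:=\{e\in E\mid y_e>t\}.
    \]
    By \eqref{eq:edges}, $G_t:=(V_t,E_t)$ is a subgraph of $G$.
    All coordinates of $(y,z)$ lie in $[0,1]$, so
    \begin{equation}
        \label{eq:two}
        (y,z)\;=\;\int_0^1\chi(G_t)\,dt\;=\;\int_0^1\sum_{C\text{ component of }G_t}\chi(C)\,dt .
    \end{equation}
    The integrands are step functions, and an empty $G_t$ contributes nothing.
    Thus each integral writes $(y,z)$ as a finite nonnegative combination of characteristic vectors of non-empty subgraphs.
    The coefficients sum to $\alpha:=\max_v z_v\le 1$ in the first combination and to $\beta:=\int_0^1\nu(G_t)\,dt$ in the second.

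    Build a spanning forest $F$ of $G$ by scanning the edges in order of non-increasing $y_e$ and keeping each edge that forms no cycle with those already kept.
    Every $E_t$ is an initial segment of this order, so $F\cap E_t$ is a spanning forest of $G_t$.
    Therefore
    \begin{equation}
        \label{eq:beta}
        \beta=\int_0^1\big(|V_t|-|F\cap E_t|\big)\,dt=z(V)-y(F),
    \end{equation}
    and \eqref{eq:forest} yields $\beta\ge1$.

    Choose $\theta\in[0,1]$ with $\theta\alpha+(1-\theta)\beta=1$.
    Then $\theta$ times the first combination plus $1-\theta$ times the second is a convex combination, and so $(y,z)\in\Pstar$.
\end{proof}

For example, let $G$ be a single edge $e=\{v,w\}$, with $y_e=\frac14$ and $z_v=z_w=\frac34$.
The first combination puts weight $\frac14$ on $G$ and $\frac12$ on $(V,\emptyset)$, so $\alpha=\frac34$.
The second splits $(V,\emptyset)$ into its two nodes, so $\beta=\frac54$.
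Their average puts weight $\frac14$ on each of the four non-empty subgraphs.

The comparison of extension complexities now follows as in~\cite{CKWW}.

\begin{thm}[\cite{CKWW}]
    \label{thm:xc}
    For every graph $G$,
    \[
        -|E|-1\;\le\;\xc(\Pstar)-\xc(\Pfor)\;\le\;2|V|+3|E|+1 .
    \]
\end{thm}
\begin{proof}
    The lower bound is \eqref{eq:firstbound}.
    The inequalities \eqref{eq:forest} say that $\langle (y,z),q\rangle\le-1$ for all $q\in\Pfor\times\{-\one\}$.
    By Proposition~\ref{prop:martin}, their solution set has an extended formulation of size at most $\xc(\Pfor)+1$.
    By Theorem~\ref{thm:main}, adding \eqref{eq:nodes} and \eqref{eq:edges} gives an extended formulation of $\Pstar$.
\end{proof}

Neither \eqref{eq:two} nor \eqref{eq:beta} depends on \eqref{eq:forest}.
The first integral in \eqref{eq:two} therefore shows that \eqref{eq:nodes} and \eqref{eq:edges} describe $\Psub$.
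The second gives Edmonds' greedy proof of \eqref{eq:edmonds}, as follows.
The right-hand side $R$ of \eqref{eq:edmonds} contains $\Pfor$.
For $y\in[0,1]^E$ and $x\in R$, apply \eqref{eq:two} and \eqref{eq:beta} with $z=\one$ to get
\[
    \langle x,y\rangle-|V|=\langle (x,-\one),(y,\one)\rangle\le-\beta=y(F)-|V| .
\]
So $\chi(F)$ maximizes $y$ over $R$.
Since $x(E)$ is constant on $R$, every objective can be shifted and scaled into $[0,1]^E$, and hence $R=\Pfor$.


\section{Consequences for independence polytopes of count matroids}
\label{sec:count}

Let $\ell\in\Z$ and $m\colon V\to\Z_+$ satisfy $m(v)+m(w)\ge\ell$ for every edge $\{v,w\}$.
A set $I\subseteq E$ is independent in the \emph{count matroid} $\mathcal{M}_{m,\ell}(G)$ if $|I\cap K|\le m(S)-\ell$ for every subgraph $(S,K)$ with $K\neq\emptyset$.
Let $\Pcount$ be the convex hull of the characteristic vectors of the independent sets.
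By Edmonds' theory of matroids induced by intersecting submodular functions (see~\cite{Edmonds70} and~\cite[Chapter~13]{Frank}), this polytope consists of all $x\in[0,1]^E$ with
\begin{equation}
    \label{eq:count}
    \langle (x,-m),\chi(H)\rangle\le-\ell
\end{equation}
for every subgraph $H$ that has an edge.
The bounds below extend results of Iwata et al.~\cite{Iwata} for constant $m$.

\begin{thm}[\cite{CKWW}]
    Every count matroid satisfies $\xc(\Pcount)=\OO(|E|(|V|+|E|))$.
    If $m(v)\ge\ell$ for all $v\in V$, then moreover
    \begin{itemize}
        \item[(a)] $\xc(\Pcount)\le\xc(\Pfor)+\OO(|V|+|E|)$,
        \item[(b)] $\xc(\Pcount)=\OO(|V|(|V|+|E|))$,
        \item[(c)] $\xc(\Pcount)=\OO(|V|+|E|)$ for planar $G$.
    \end{itemize}
\end{thm}
\begin{proof}
    For $a\in V\cup E$, let $Q_a$ be the face of $\Psub$ on which the coordinate of $a$ equals one.
    Its vertices correspond to the subgraphs containing $a$, and $\xc(Q_a)\le2|V|+3|E|$.
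    By Proposition~\ref{prop:martin}, the inequalities \eqref{eq:count} for all $H$ containing $a$ have an extended formulation of size $\OO(|V|+|E|)$.
    Combining these formulations for all $a\in E$ with $0\le x\le\one$ proves the first claim.

    If $m(v)\ge\ell$ for all $v$, then \eqref{eq:count} holds trivially for non-empty subgraphs without edges, so we may impose it for all non-empty subgraphs.
    Combining the formulations for all $a\in V$ then gives (b).
    Applying Proposition~\ref{prop:martin} to $\Pstar$ instead gives $\xc(\Pcount)\le\xc(\Pstar)+2|E|+1$, and (a) follows from Theorem~\ref{thm:xc}.
    Finally, Williams~\cite{Williams} proved that the spanning tree polytope of a connected planar graph has extension complexity $\OO(|V|+|E|)$; see also~\cite{AFHJW}.
    As $\Pfor$ is the product of the spanning tree polytopes of the components of $G$, part (a) implies (c).
\end{proof}


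\end{document}
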